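# On the global stabilization of a nonlinear power system model by decentralized feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we study a first-principles model of a multi-machine power system with salient-pole generators, damper windings, and lossy dynamic transmission lines. We ask whether generators that share neither measurements nor a clock can restore a prescribed power flow from an arbitrary state. For impedance loads, and under an explicit condition that excludes self-excitation, we prove a dichotomy. Either the generators split into groups that are decoupled at the nominal frequency, and the task is impossible, or it can be achieved for every power flow solution outside the zero set of one explicit polynomial. In the second case we construct smooth local feedback under which *every* trajectory converges exponentially to the prescribed voltages, currents, and frequency. No bound on the angle differences and no uniformity of the lines is required. The construction also covers weakly nonlinear loads.

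## 1 Introduction

After a large disturbance, the generators of a power system have to return to synchronism and to their scheduled outputs using local measurements. The classical theory of this problem rests on reduced machine models and algebraic network equations, and it yields estimates of a region of attraction (Kundur, 1994).

Fiaz et al. (2013) derive a model that avoids these reductions. Groß et al. (2018) show that its synchronous steady states correspond to the solutions of the power flow equations, and they propose this correspondence as a basis for multi-machine control design. Which of these steady states can be stabilized globally by local feedback has, to our knowledge, remained open.

For one generator on an infinite bus, Barabanov et al. (2017) and Natarajan and Weiss (2018) give conditions for almost global convergence. For several generators, the corrected version of Caliskan and Tabuada (2014) requires direct control of the rotor angles. Jiang (2026) proves local orbital stability under a consensus-like angle feedback. Global convergence under constant inputs is asserted by Jiang et al. (2025), but symmetry rules it out in general (see Remark 3).

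Arghir and Dörfler (2018) use state feedback to steer round-rotor machines without damper windings to the critical set of a network potential. Arghir (2019) couples amplitude and angle control, so that the dynamics are no longer confined to a torus. Zhetessov (2024) obtains almost global stability with a controller that is not decentralized, and leaves its decentralized version without proof.

The strongest communication-free results concern converters modeled as voltage sources. Dispatchable virtual oscillator control is almost globally stable if the lines have a uniform resistance-to-inductance ratio and the operating point obeys bounds on angles and loading (Colombino et al., 2019; Groß et al., 2019). He et al. (2023) treat non-uniform networks under related parametric conditions.

The main contribution of this work is a decentralized, time-invariant controller for the full model of Groß et al. (2018). For impedance loads it applies to almost every power flow solution, including those with large angle differences or loop flows. The voltages, currents, and frequency converge from every initial condition, without an exceptional set. We also obtain a criterion that excludes self-excitation for all rotor angles at once, and we identify obstructions that no decentralized controller can overcome.

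Several ingredients are borrowed. The local current mismatch that drives the controller comes from Colombino et al. (2019). Diagonal stabilization of complex matrices is due to Ballantine (1970) and was applied to complex Laplacians by Lin et al. (2014). Saliency is handled with the active flux of Boldea et al. (2008), and one step of the self-excitation argument is a power balance in the spirit of Manley and Rowe (1956).

Section 2 introduces the model and the control objective. Section 3 develops the sufficient and the necessary conditions. Section 4 combines them into the main result and discusses its scope, and Section 5 concludes.

## 2 Notation and Problem Setup

### 2.1 Notation

We identify the $\alpha\beta$-plane with $\mathbb C$ and write $j=\sqrt{-1}$. The transpose and conjugate transpose are denoted by $^\top$ and $^{\mathsf H}$, and $\|\cdot\|$ is the Euclidean norm. Real and imaginary parts are taken entrywise. Thus, for a complex symmetric matrix $Y$, the number $x^{\mathsf H}Yx$ has real part $x^{\mathsf H}(\operatorname{Re}Y)x$ and imaginary part $x^{\mathsf H}(\operatorname{Im}Y)x$. The subscript $F$ deletes the first entry of a vector, or the first row and column of a matrix. A star marks prescribed values.

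### 2.2 Dynamical Model of a Power System

We use the model of Groß et al. (2018), with $n\ge2$ generators attached to the first $n$ of $n_v$ buses.

#### 2.2.1 Transmission Network and Loads

Let $E$ be the incidence matrix of the network and $S=[I_n\;0]^\top\in\mathbb R^{n_v\times n}$. The bus voltages $v$, line currents $i_T$, and stator currents $i_s$ satisfy

$$
C\dot v=-Ei_T-Si_s-i_l(v),\qquad L_T\tfrac{d}{dt}i_T=-R_Ti_T+E^\top v, \tag{1}
$$

where $C$, $L_T$, and $R_T$ are positive diagonal matrices. The load currents are continuously differentiable and of the form $i_{l,k}=Y_{l,k}(|v_k|)v_k$ with $\operatorname{Re}Y_{l,k}\ge0$. We speak of *impedance loads* if every $Y_{l,k}$ is constant.

#### 2.2.2 Synchronous Machines

Omitting the machine index $k$, each generator obeys

$$
\begin{aligned}
&\dot\theta=\omega,\qquad m\dot\omega=-d\omega-\tau_e+\tau_m,\qquad \tau_e=\operatorname{Im}(\psi_s\bar i_s),\\
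&\dot\psi_s=-r_si_s+v,\quad \dot\psi_f=-r_fi_f+v_f,\quad \dot\psi_d=-r_di_d,\quad \dot\psi_q=-r_qi_q .
\end{aligned} \tag{2}
$$

The inertia $m$, the damping $d$, and the resistances are positive. The inputs are the torque $\tau_m$ and the excitation voltage $v_f$. Writing $i_s=e^{j\theta}(i_D+ji_Q)$, the stator, field, and damper fluxes are

$$
\begin{aligned}
\psi_s&=e^{j\theta}\big(l_Di_D+l_{sf}i_f+l_{sd}i_d+j(l_Qi_Q-l_{sq}i_q)\big),\\
\psi_f&=l_{sf}i_D+l_fi_f+l_{fd}i_d,\\
\psi_d&=l_{sd}i_D+l_{fd}i_f+l_di_d,\qquad \psi_q=-l_{sq}i_Q+l_qi_q .
\end{aligned} \tag{3}
$$

All inductances in (3) are positive, and $l_D\ge l_Q$ are the synchronous inductances. In real coordinates, (3) reads $\psi=L(\theta)i$ with $\psi,i\in\mathbb R^5$ and $L(\theta)$ symmetric.

**Assumption 1.** The network is connected. For each machine, $L(\theta)$ is positive definite and $l_{sf}^2>(l_D-l_Q)l_f$.

The last inequality is the usual ordering $X_q>X_d'$ of the machine reactances (Kundur, 1994). It always holds for round rotors.

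### 2.3 Synchronous Steady States and Control Objective

Fix a frequency $\omega_0>0$. An *operating point* is a solution $(i_s^\star,v^\star)$ of the nodal balance equations

$$
Y_N(\omega_0)v^\star+Si_s^\star=0,\qquad Y_N(\Omega):=Y_l+j\Omega C+E(R_T+j\Omega L_T)^{-1}E^\top, \tag{4}
$$

where $Y_l:=\operatorname{diag}(Y_{l,k}(|v_k^\star|))$. The loads have *nonlinearity at most* $\gamma$ if

$$
r\,\big|Y_{l,k}(r)-Y_{l,k}(|v_k^\star|)\big|\le\gamma\,\big|r-|v_k^\star|\big|\qquad\text{for all }r\ge0\text{ and all }k. \tag{5}
$$

In this case $\tilde i_l:=i_l(v)-Y_lv$ satisfies $\|\tilde i_l\|\le\gamma\|v-v^\star\|$.

Let $R_s$, $L_D$, and $L_Q$ be the diagonal matrices of the corresponding machine parameters, and let $Z_Q:=R_s+j\omega_0L_Q$. At the operating point, the active flux $\psi_s-L_Qi_s$ equals

$$
z^\star:=(j\omega_0)^{-1}\big(S^\top v^\star-Z_Qi_s^\star\big)\in\mathbb C^n. \tag{6}
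$$

We only consider operating points with $z_k^\star\ne0$ for all $k$.

**Definition 1.** A *decentralized controller* consists of one finite-dimensional, time-invariant system per machine, with input $(\theta_k,\omega_k,i_k,v_k)$ and output $(\tau_{m,k},v_{f,k})$. It *globally enforces* an operating point if

1. the closed loop has a solution with $(i_s,v)(t)=e^{j\omega_0t}(i_s^\star,v^\star)$ for $t\ge0$, and
2. from every initial state of the plant and the controllers, $\omega_k\to\omega_0$ for all $k$ and $(i_s,v)$ approaches the circle $\{e^{j\varphi}(i_s^\star,v^\star):\varphi\in\mathbb R\}$.

Since the initial controller states are arbitrary, they cannot encode a common phase reference.

## 3 Conditions for the Global Stabilization of Synchronous Steady States

We first show that the electrical dynamics are stable whenever all rotors turn at speed $\omega_0$. We then stabilize the resulting static coupling between the machines by local gains. A single Lyapunov function joins these two steps for the full nonlinear system.

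### 3.1 Stability of the Electrical Dynamics

Let $Z$ be diagonal with positive real part, and connect voltage sources $e\in\mathbb C^n$ of frequency $\Omega\in\mathbb R$ to the network through $Z$:

$$
Y_N(\Omega)v+Si_s=0,\qquad S^\top v=Zi_s+e. \tag{7}
$$

Because the network is connected, the symmetric matrix $\mathcal Y=Y_N(\Omega)+SZ^{-1}S^\top$ has positive definite real part. Hence (7) has a unique solution, and $i_s=-Y(\Omega,Z)e$ with the symmetric admittance matrix

$$
Y(\Omega,Z):=Z^{-1}-Z^{-1}S^\top\mathcal Y^{-1}SZ^{-1}.
$$

For $Z=R_s$, the equations (7) give the power balance

$$
e^{\mathsf H}Y(\Omega,R_s)e=v^{\mathsf H}Y_N(\Omega)v+i_s^{\mathsf H}R_si_s. \tag{8}
$$

**Assumption 2.** For all $\Omega\in[0,2\omega_0]$ it holds that $\Omega\operatorname{Im}Y(\Omega,R_s)\prec L_D^{-1}$.

In words, the machines do not resonate with the network below twice the nominal frequency. For a machine feeding a capacitor $c$, the inequality holds if $4\omega_0^2l_Dc<1$. If $\operatorname{Im}Y_l\preceq0$, it holds for all sufficiently small bus capacitances, because (8) gives $\operatorname{Im}Y\preceq0$ at $C=0$. For impedance loads it does not depend on the operating point.

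We apply the excitation voltage

$$
v_f=r_f\,\frac{l_{sf}\lambda-(l_D-l_Q)\psi_f}{l_{sf}^2-(l_D-l_Q)l_f} \tag{9}
$$

to each machine, where $\lambda\in\mathbb R$ is a new input. Consider a frame with angle $\vartheta(t)$, and let $\delta_k=\theta_k-\vartheta$. Let $\xi$ be the real vector of all machine fluxes, bus voltages, and line currents, with the complex ones multiplied by $e^{-j\vartheta}$. Then

$$
\dot\xi=A(\delta)\xi+B\lambda+B_l\tilde i_l-(\dot\vartheta-\omega_0)J\xi. \tag{10}
$$

Here $A$ is smooth on the torus, $B$ and $B_l$ are constant, and $J$ multiplies the complex components by $j$ and annihilates the others.

**Theorem 1 (Absence of self-excitation).** *Under Assumptions 1 and 2, $A(\delta)$ is Hurwitz for every $\delta$. Let $\Pi(\delta):=-A(\delta)^{-1}B$. There is a constant complex matrix $G$ such that, at $\xi=\Pi(\delta)\lambda$,*

$$
(\psi_s,i_s,v,i_T)=G\hat z,\qquad i_s=-H\hat z,\qquad \hat z_k:=\lambda_ke^{j\delta_k}, \tag{11}
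$$

*where $H:=j\omega_0Y(\omega_0,Z_Q)$. The prescribed values of these variables are $Gz^\star$.*

*Proof.* For $\lambda=0$, every rotor winding obeys $\dot\psi_r=-ri_r-\kappa\psi_r$ with $r>0$ and $\kappa\ge0$. For $\epsilon\in[0,1]$, let $A_\epsilon$ be obtained from $A(\delta)$ by replacing the speed of the rotors and the frame by $\omega=\epsilon\omega_0$, and each $\kappa$ by $\epsilon\kappa$. The matrix $A_0$ describes a passive circuit, whose stored energy cannot increase. Its spectrum therefore lies in the closed left half-plane. By continuity, it suffices to show that no $A_\epsilon$ has an eigenvalue $j\nu$ with $\nu\ge0$.

Such an eigenvalue yields a nonzero real solution that is sinusoidal with frequency $\nu$. In the stationary frame, each complex variable then has two components, with frequencies $\Omega_\pm=\omega\pm\nu$. For $\nu=0$ we keep only the first. The network equations and the stator equation in (2) are complex-linear and time-invariant. Hence each component solves (7) with $Z=R_s$ and $e=j\Omega_\pm\psi_\pm$, so the components of $\psi_s$ and $i_s$ satisfy

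$$
i_\pm=-j\Omega_\pm Y_\pm\psi_\pm,\qquad Y_\pm:=Y(\Omega_\pm,R_s).
$$

With $\langle\cdot\rangle$ denoting the time average, each rotor winding satisfies

$$
\langle\psi_ri_r\rangle=-\epsilon\kappa\langle\psi_r^2\rangle/r\le0,\qquad \langle\dot\psi_ri_r\rangle=-\langle\dot\psi_r^2\rangle/r\le 0. \tag{12}
$$

First, let $\nu\le\omega$, so that $\Omega_\pm\in[0,2\omega_0]$. For each machine,

$$
\psi^\top i=\psi^\top L^{-1}\psi=\max_x\,(2\psi^\top x-x^\top Lx)\ge|\psi_s|^2/l_D,
$$

as is seen by restricting $x$ to the stator coordinates. Summing over the machines and using (12) gives

$$
\sum_\pm\psi_\pm^{\mathsf H}L_D^{-1}\psi_\pm\le\langle\psi^\top i\rangle\le\sum_\pm\operatorname{Re}(\psi_\pm^{\mathsf H}i_\pm)=\sum_\pm\Omega_\pm\psi_\pm^{\mathsf H}(\operatorname{Im}Y_\pm)\psi_\pm .
$$

Assumption 2 forces $\psi_\pm=0$. It follows that $\langle\psi^\top L^{-1}\psi\rangle=0$, and thus $\psi=0$.

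Next, let $\nu>\omega$, so that $\Omega_-<0<\Omega_+$. In the rotating frame $L$ is constant, and therefore $\langle i^\top\dot\psi\rangle=0$. By (8), the stators contribute to this average the amount

$$
\sum_\pm\operatorname{Re}\big(\pm j\nu\,i_\pm^{\mathsf H}\psi_\pm\big)
=-\nu\sum_\pm|\Omega_\pm|\,\psi_\pm^{\mathsf H}(\operatorname{Re}Y_\pm)\psi_\pm
\le-\sum_\pm\frac{\nu}{|\Omega_\pm|}\,i_\pm^{\mathsf H}R_si_\pm .
$$

The rotor contributions are nonpositive by (12). Hence $i_s=0$, and $\dot\psi_r=0$ for every rotor winding. Since $\nu>0$, this implies $\psi_r=0$ and $i_r=0$, and again $\psi=0$.

In both cases $e=0$ in (7), so $v$ and $i_T$ vanish as well. This contradicts the choice of a nonzero solution, and $A(\delta)$ is Hurwitz.

At $\xi=\Pi(\delta)\lambda$ we have $i_d=i_q=0$ and $v_f=r_fi_f$. With (3) and (9), this gives $\lambda=l_{sf}i_f+(l_D-l_Q)i_D$ for each machine, that is, $\psi_s=L_Qi_s+\hat z$. The remaining equations are (7) with $\Omega=\omega_0$, $Z=Z_Q$, and $e=j\omega_0\hat z$. This proves (11). The last claim follows from (4) and (6). $\square$

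### 3.2 Coupling of the Machines and Local Gains

The *coupling graph* has the machines as nodes, and an edge between $k\ne l$ whenever $H_{kl}\ne0$. We define the polynomial

$$
\Delta(z):=\sum_{T}\ \prod_{\{k,l\}\in T}H_{kl}z_kz_l, \tag{13}
$$

where $T$ runs over the spanning trees of this graph. The set-point of machine $k$ is the complex number $h_k:=-i_{s,k}^\star/z_k^\star$. The symmetric matrix $N:=H-\operatorname{diag}(h)$ satisfies $Nz^\star=0$. Hence $\operatorname{diag}(z^\star)N\operatorname{diag}(z^\star)$ is a Laplacian with the complex weights $-H_{kl}z_k^\star z_l^\star$, and the matrix-tree theorem gives

$$
\det(N_F)\prod_{k\ge2}(z_k^\star)^2=(-1)^{n-1}\Delta(z^\star). \tag{14}
$$

**Theorem 2 (Existence of local gains).** *If $\Delta(z^\star)\ne0$, there are $a_k,b_k\in\mathbb C$ and $c_k>0$, $k=2,\dots,n$, such that*

$$
M:=\begin{bmatrix}\operatorname{diag}(a)N_F&I\\ \operatorname{diag}(b)N_F&-\operatorname{diag}(c)\end{bmatrix}
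$$

*is Hurwitz.*

*Proof.* By (14), it suffices to show that for every invertible complex symmetric matrix $X$ there are gains that stabilize

$$
\dot x_k=a_ky_k+\eta_k,\qquad \dot\eta_k=b_ky_k-c_k\eta_k,\qquad y=Xx. \tag{15}
$$

We use induction on the size of $X$. If $X$ is a scalar, take $(a,b,c)=(-1/X,0,1)$. If $X=\left[\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right]$, take $(1/p,0,1)$ for the first index and $(-3/p,8/p,3)$ for the second. The characteristic polynomial is then $(s+1)^4$.

Any other $X$ has a proper invertible principal block $X_{PP}$ of one of these two types. Let $P'$ denote the remaining indices. The Schur complement $X'=X_{P'P'}-X_{P'P}X_{PP}^{-1}X_{PP'}$ is symmetric and invertible. Choose stabilizing gains for $X_{PP}$ and for $X'$, and multiply the right-hand sides of (15) by $\epsilon>0$ for all $k\in P'$.

For frozen $x_{P'}$, the subsystem indexed by $P$ is exponentially stable, with equilibrium $x_P=-X_{PP}^{-1}X_{PP'}x_{P'}$, $\eta_P=0$. At this equilibrium $y_{P'}=X'x_{P'}$, so the reduced slow system is exponentially stable too. A linear two-time-scale system with stable fast and reduced dynamics is stable for small $\epsilon$ (Kokotović et al., 1986, Ch. 2). Finally, using $\epsilon\eta_k$ as the state for $k\in P'$ restores the form (15), with gains $(\epsilon a_k,\epsilon^2b_k,\epsilon c_k)$. $\square$

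**Remark 1 (Gains in closed form).** Suppose that the coupling graph is connected and that, for some $\varphi$, we have $\operatorname{Re}(e^{-j\varphi}H_{kl}z_k^\star z_l^\star)<0$ on every edge. Then $a_k=-e^{-j\varphi}(z_k^\star)^2$, $b_k=0$, $c_k=1$ is a valid choice. Indeed, $\eta$ decays, and in the variables $x_k/z_k^\star$ the Hermitian part of the remaining system matrix is the negative of a grounded Laplacian with positive weights.

For impedance loads, $H$ does not depend on the operating point, and (6) is a linear bijection from the solutions of (4) onto $\mathbb C^n$. The next result shows that the hypothesis of Theorem 2 is then almost always met.

**Theorem 3 (Genericity).** *Consider impedance loads and let Assumption 1 hold. If the coupling graph is connected, the set $\{z:\Delta(z)\ne0\}$ is open, dense, and of full measure in $\mathbb C^n$. Moreover, the coupling graph is complete for all but finitely many $\omega_0$.*

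*Proof.* For the first claim, it suffices to show that $\Delta$ is not the zero polynomial. Number the machines so that every $k\ge2$ has a neighbor with a smaller index, and take $z_k^\star=\epsilon^k$. For $k\ge2$, the entry $N_{kk}=-\sum_{l\ne k}H_{kl}\epsilon^{l-k}$ tends to infinity in modulus as $\epsilon\to0$. The off-diagonal entries stay fixed. Thus $N_F$ is strictly diagonally dominant for small $\epsilon$, and $\Delta(z^\star)\ne0$ by (14).

For $k\ne l$, the entry $H_{kl}=-j\omega_0(\mathcal Y^{-1})_{kl}/(Z_{Q,k}Z_{Q,l})$ is a rational function of $\omega_0$. As $\omega_0\to\infty$, the diagonal entries of $\mathcal Y$ are asymptotic to positive multiples of $j\omega_0$. The entries for adjacent buses are asymptotic to positive multiples of $-1/(j\omega_0)$. Expand $\mathcal Y^{-1}$ in a Neumann series about the diagonal of $\mathcal Y$. If the buses $k$ and $l$ have distance $p$, each shortest path contributes, to leading order, a positive multiple of $(j\omega_0)^{-2p-1}$. All other terms are of smaller order. Hence $H_{kl}$ is not identically zero and has finitely many zeros. $\square$

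### 3.3 Decentralized Controller and Global Convergence

Machine 1 plays the role of the slack bus, and any machine may be chosen for it. It has no controller state, and we set $z_1:=|z_1^\star|e^{j\theta_1}$ and $\eta_1:=0$. Every machine $k\ge2$ has two complex controller states, driven by the local mismatch $y_k:=-i_{s,k}-h_kz_k$:

$$
\dot z_k=j\omega_0z_k+\mu^2(a_ky_k+\eta_k),\qquad
\dot\eta_k=j\omega_0\eta_k+\mu^2(b_ky_k-c_k\eta_k). \tag{16a}
$$

Here $\mu>0$ is a design parameter. Each machine resolves $z_k$ along its own rotor,

$$
\zeta_k:=z_ke^{-j\theta_k}=\lambda_k+jq_k. \tag{16b}
$$

The component $\lambda_k$ is passed to the exciter (9). The component $q_k$ shifts the speed reference of a droop governor:

$$
\tau_{m,k}=d_k\omega_0+\operatorname{Im}(h_k)|z_k|^2-\mu^{-3}\rho_k\,(\omega_k-\omega_0-\beta_k),\qquad
\beta_k:=\frac{\mu\,q_k}{\sqrt{1+|z_k|^2}}. \tag{16c}
$$

The weight is $\rho_k:=\rho(\|i_k\|^2+|z_k|^2+|\eta_k|^2)$, where $\rho\ge1$ is any fixed smooth function for which $(1+x)/\rho(x)$ is bounded on $x\ge0$. In particular, $\rho$ may equal one throughout the normal operating range.

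**Theorem 4 (Global convergence).** *Let Assumptions 1 and 2 hold, let $\Delta(z^\star)\ne0$, and choose the gains as in Theorem 2. There are $\mu_0,\gamma_0>0$, depending on the loads only through $Y_l$, such that the following holds for $0<\mu\le\mu_0$ and all loads of nonlinearity at most $\gamma\le\gamma_0$.*

1. *Every solution of (1)–(3), (9), (16) exists for all $t\ge0$. It converges exponentially to a synchronous steady-state solution with $\omega_k=\omega_0$ and $(i_s,v)=e^{j(\omega_0t+\varphi)}(i_s^\star,v^\star)$ for some $\varphi$.*
2. *These steady states form $2^{n-1}$ periodic orbits, distinguished by the rotor polarizations $\sigma_k=\operatorname{sign}\lambda_k$, $k\ge2$. The orbit with all $\sigma_k=1$ is locally exponentially stable and attracts almost every initial state.*

*Proof.* Throughout, $O(x)$ denotes a quantity whose norm is at most a constant times $x$. These constants, as well as $\alpha$ and $K_0,\dots,K_4$ below, are independent of the state, of $\mu\in(0,1]$, and of $\gamma\in[0,1]$. We define

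$$
s_k:=\omega_k-\omega_0,\qquad w_k:=\mu^{-3}(s_k-\beta_k),
$$

and $f_k:=a_ky_k+\eta_k$ for $k\ge2$, $f_1:=0$.

*Step 1: an absorbing set.* The variable $\zeta_1$ is constant, and $\beta_1=0$. For $k\ge2$,

$$
\dot\zeta_k=-js_k\zeta_k+\mu^2f_ke^{-j\theta_k}. \tag{17}
$$

The function $\operatorname{Im}\zeta/\sqrt{1+|\zeta|^2}$ has a bounded gradient, and its derivative in the direction $-j\zeta$ has modulus at most one. Hence $\dot\beta_k=O(\mu|s_k|+\mu^3|f_k|)$. With $\tilde\tau_k:=\tau_{e,k}-\operatorname{Im}(h_k)|z_k|^2$, the rotor equation becomes

$$
\mu^3m_k\dot w_k=-\rho_kw_k-\tilde\tau_k+O(|s_k|+\mu^3|f_k|). \tag{18}
$$

Both $\tilde\tau_k$ and $f_k$ are $O(\rho_k)$, and $|s_k|\le\mu+\mu^3|w_k|$. For small $\mu$ and $w_k\ne0$, it follows that

$$
\mu^3m_k\tfrac{d}{dt}|w_k|\le-\rho_k\big(\tfrac12|w_k|-K_0\big).
$$

Thus the speeds stay bounded. The equations for the electrical and controller states have at most linear growth, so solutions exist for all $t\ge0$. Moreover, the set

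$$
\mathcal D:=\{|w_k|\le2K_0+2\text{ for all }k\}
$$

is forward invariant, and every solution enters it in finite time. From now on we work in $\mathcal D$.

*Step 2: error coordinates.* The closed loop is invariant under a common rotation. We express all complex variables in the frame $\vartheta=\theta_1$, and we rotate the operating point so that $z_1^\star>0$. Then $\delta_1=0$ and $z_1=z_1^\star$. This yields an autonomous system for $(\delta_F,w,\tilde\xi,\chi)$, where

$$
\tilde\xi:=\xi-\Pi(\delta)\lambda,\qquad \chi:=(z_F-z_F^\star,\ \eta_F).
$$

We measure the error by

$$
\Sigma_0^2:=\|\chi\|^2+\|q\|^2+\|\tilde\xi\|^2,\qquad \Sigma^2:=\Sigma_0^2+\|w\|^2 .
$$

The vector $(\psi_s,i_s,v,i_T)$ is linear in $\xi$, with coefficients that are bounded in $\delta$. Since $\hat z_k=z_k-jq_ke^{j\delta_k}$, Theorem 1 shows that this vector equals $Gz+O(\|q\|+\|\tilde\xi\|)$. In particular, it differs from its prescribed value by $O(\Sigma_0)$. Using $Nz^\star=0$ and (5), we obtain

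$$
y_F=N_F(z_F-z_F^\star)+O(\|q\|+\|\tilde\xi\|),\qquad f=O(\Sigma_0),\qquad \tilde i_l=O(\gamma\Sigma_0). \tag{19}
$$

The torque error $\tilde\tau_k$ is a quadratic form in $(\psi_{s,k},i_{s,k},z_k)$, and these variables are $O(\sqrt{\rho_k})$. It vanishes at the operating point, where $\tau_{e,k}=\operatorname{Im}(z_k^\star\bar i_{s,k}^\star)=\operatorname{Im}(h_k)|z_k^\star|^2$. Therefore

$$
\tilde\tau_k=O(\sqrt{\rho_k}\,\Sigma_0). \tag{20}
$$

The vectors $z$, $\lambda$, and $\xi$ are $O(1+\Sigma)$. In $\mathcal D$, the vector $s$ is both $O(\mu)$ and $O(\mu\Sigma)$, while $w$ is both $O(1)$ and $O(\Sigma)$. Hence

$$
\|s\|(1+\Sigma)=O(\mu\Sigma),\qquad \|w\|(1+\Sigma)=O(\Sigma). \tag{21}
$$

*Step 3: a Lyapunov function.* We derive one estimate for each part of $\Sigma$.

For the rotor angles, fix a smooth function $g:[0,\infty)\to(0,\infty)$ that is constant near zero, equals $1/r$ for $r\in[\frac12,2]$, and equals $r$ for large $r$. Then $g(r)/\sqrt{1+r^2}$ lies between two positive constants. Let

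$$
W(\zeta):=-g(|\zeta|)\operatorname{Re}\zeta,\qquad W_k:=W(\zeta_k/|z_k^\star|).
$$

If $|z_k|/|z_k^\star|\in[\frac12,2]$, then $W_k=-\cos\arg\zeta_k$, and its gradient with respect to $\zeta_k$ is $O(|q_k|)$. Otherwise $\|\chi\|\ge|z_k^\star|/2$, and the gradient is $O(1+|z_k|)=O(\|\chi\|)$. In both cases the gradient is $O(\Sigma)$. By (17) and (19),

$$
\dot W_k=-\frac{g(|z_k|/|z_k^\star|)}{|z_k^\star|}\,q_k\,(\beta_k+\mu^3w_k)+O(\mu^2\Sigma^2).
$$

The term containing $w_k$ is $O(\mu^3\Sigma^2)$ by (21). Thus, for some $\alpha>0$, the function $V_1:=\mu^{-1}\sum_{k\ge2}W_k$ satisfies

$$
\dot V_1\le-\alpha\|q\|^2+O(\mu\Sigma^2). \tag{22}
$$

For the electrical error, (10) gives

$$
\dot{\tilde\xi}=A(\delta)\tilde\xi+B_l\tilde i_l-s_1J\xi-\dot\Pi\lambda-\Pi\dot\lambda .
$$

Here $\dot\Pi=O(\|s\|)$ and $\dot\lambda_k=s_kq_k+O(\mu^2|f_k|)$. By (19) and (21), the last four terms are $O((\mu+\gamma)\Sigma)$. By Theorem 1, the equation $A^\top P+PA=-I$ has a positive definite solution $P(\delta)$, which is smooth on the compact torus. Since $\dot P=O(\mu)$, the function $V_2:=\tilde\xi^\top P(\delta)\tilde\xi$ satisfies

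$$
\dot V_2\le-\|\tilde\xi\|^2+O((\mu+\gamma)\Sigma^2). \tag{23}
$$

For the controller error, (16a), (19), and $s_1=\mu^3w_1$ give

$$
\dot\chi=\mu^2\big(M\chi+O(\|q\|+\|\tilde\xi\|)\big)-j\mu^3w_1\,(z_F,\eta_F).
$$

The last term is $O(\mu^3\Sigma)$ by (21). Let $P_M\succ0$ solve $M^{\mathsf H}P_M+P_MM=-2I$, and let $V_3:=\mu^{-2}\chi^{\mathsf H}P_M\chi$. Young's inequality yields

$$
\dot V_3\le-\|\chi\|^2+K_1(\|q\|^2+\|\tilde\xi\|^2)+O(\mu\Sigma^2). \tag{24}
$$

For the speed error, let $V_4:=\mu^3\sum_km_kw_k^2$. By (20) we have $2|w_k\tilde\tau_k|\le\rho_kw_k^2+O(\Sigma_0^2)$. With (18) and $\rho_k\ge1$, this gives

$$
\dot V_4\le-\|w\|^2+K_2\Sigma_0^2+O(\mu\Sigma^2). \tag{25}
$$

Now set $K_3:=K_2+1$, $K_4:=K_2+K_1K_3+1$, and

$$
V:=V_4+K_3V_3+K_4(V_2+V_1/\alpha).
$$

Adding (22)–(25) with these weights gives $\dot V\le-\Sigma^2+O((\mu+\gamma)\Sigma^2)$. For sufficiently small $\mu_0$ and $\gamma_0$, we conclude that

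$$
\dot V\le-\tfrac12\Sigma^2\qquad\text{on }\mathcal D. \tag{26}
$$

*Step 4: convergence.* We have $V_1=O(\mu^{-1}(1+\|\chi\|^2))$, whereas $V_3$ is at least a positive constant times $\mu^{-2}\|\chi\|^2$. After decreasing $\mu_0$, the sublevel sets of $V$ in $\mathcal D$ are therefore compact. By (26) and LaSalle's principle, every solution approaches the set $\{\Sigma=0\}$.

On this set $z=z^\star$, $\eta=0$, $s=0$, $\xi=\Pi(\delta)\lambda$, and $e^{j\delta_k}=\sigma_kz_k^\star/|z_k^\star|$ with $\sigma_k=\pm1$ for $k\ge2$. It thus consists of $2^{n-1}$ points, all of which are equilibria in the interior of $\mathcal D$. At each of them $\hat z=z^\star$, so $(i_s,v)=(i_s^\star,v^\star)$ by Theorem 1. Since the limit set of a bounded solution is connected, every solution converges to one of these points.

Near such a point $\partial q_k/\partial\delta_k=-\lambda_k\ne0$, so $x:=(\chi,q_F,\tilde\xi,w)$ is a local coordinate system with $\|x\|=\Sigma$. In these coordinates $W_k=-\sigma_k(1-q_k^2/|z_k|^2)^{1/2}$. Hence

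$$
V=V(0)+x^\top\mathcal Vx+o(\|x\|^2),
$$

where $\mathcal V$ is block diagonal. Its blocks for $\chi$, $\tilde\xi$, and $w$ are positive definite, and its entry for $q_k$ has the sign of $\sigma_k$.

By (26), the Jacobian $\mathcal A$ of the closed loop satisfies $\mathcal A^\top\mathcal V+\mathcal V\mathcal A\prec0$. The inertia theorem (Ostrowski and Schneider, 1962) states that $\mathcal A$ then has no imaginary eigenvalues, and as many eigenvalues with positive real part as $\mathcal V$ has negative eigenvalues. Every equilibrium is thus hyperbolic, with one unstable direction for each $\sigma_k=-1$.

By the stable manifold theorem, convergence is exponential. The initial states attracted by an unstable equilibrium form a countable union of preimages, under the flow, of a manifold of positive codimension. They therefore have measure zero. Finally, $s_1$ decays exponentially, so $\theta_1-\omega_0t$ converges exponentially to a constant. Returning to the stationary frame proves both statements. $\square$

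The controller does not need exact knowledge of the loads.

**Corollary 1 (Unknown load changes).** *Fix a controller as in Theorem 4, and add constant admittances of modulus at most $\epsilon$ to the loads. For small $\epsilon$, every solution converges to a synchronous steady state. Its frequency, voltages, and currents tend to the prescribed ones, up to a common rotation, as $\epsilon\to0$.*

*Proof.* Step 1 is unaffected. The current $\tilde i_l$ acquires a term $O(\epsilon(1+\Sigma))$, which enters only (23). Hence $\dot V\le-\Sigma^2/4$ outside balls $B'_\sigma$ of radius $O(\epsilon)$ about the original equilibria. By hyperbolicity, there are fixed disjoint balls $B_\sigma\supset B'_\sigma$ such that, for small $\epsilon$, every solution that stays in $B_\sigma$ converges to the perturbed equilibrium in it.

A passage from $B'_\sigma$ to the boundary of $B_\sigma$ lowers $V$ by at least a fixed positive amount. It therefore takes $V$ below a fixed level that lies under the values of $V$ on $B'_\sigma$ and differs from its values at all original equilibria. For small $\epsilon$, the corresponding sublevel set is forward invariant, so the solution cannot return to $B'_\sigma$. Since $V$ is bounded below, every solution visits some $B'_\sigma$ at arbitrarily late times. It must then eventually stay in $B_\sigma$. $\square$

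### 3.4 Obstructions to Decentralized Stabilization

We call an operating point *enforceable with adjustable voltage* if there are fixed controllers for machines $2,\dots,n$ with the following property. For every real $\ell$ near 1, some controller for machine 1 completes them to a decentralized controller that globally enforces $\ell\,(i_s^\star,v^\star)$.

**Theorem 5 (Necessary conditions).** *Consider impedance loads and let Assumption 1 hold. If some operating point can be globally enforced, the coupling graph is connected. If an operating point is enforceable with adjustable voltage, then $\Delta(z^\star)\ne0$.*

*Proof.* Let $z'\in\ker N$ have entries $z'_k=\ell_ke^{j\varphi_k}z_k^\star$ with $\ell_k>0$ and $\varphi_k\ge0$. The operating point belonging to $z'$ has $i_s'=-Hz'=-\operatorname{diag}(h)z'$. By (6), its terminal data at machine $k$ are $\ell_ke^{j\varphi_k}(i_{s,k}^\star,v_k^\star)$.

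Suppose that each machine, together with its controller, admits a solution with terminal data $\ell_ke^{j\omega_0t}(i_{s,k}^\star,v_k^\star)$. By time invariance, we may advance this solution by $\varphi_k/\omega_0$. The shifted solutions and the network steady state of $z'$ then form a solution of the closed loop. This violates Definition 1 unless $z'$ is a common rotation of $z^\star$.

If the coupling graph is disconnected, $N$ is block diagonal. Reversing the sign of $z^\star$ on one component gives a vector $z'\in\ker N$ with all $\ell_k=1$ that is not a common rotation of $z^\star$. This proves the first claim.

If $\Delta(z^\star)=0$, then by (14) there is $x\ne0$ with $x_1=0$ and $N_Fx_F=0$. Since $z^{\star\top}N=0$ and $z_1^\star\ne0$, it follows that $Nx=0$. Take $z'=z^\star+\epsilon x$ with small $\epsilon\ne0$. Then $z_1'=z_1^\star$ and $z'\ne z^\star$, so $z'$ is not a common rotation of $z^\star$. All $\ell_k$ are near 1 and $\ell_1=1$. Adjustable voltage would therefore provide the required local solutions, which proves the second claim. $\square$

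**Remark 2 (Machines on a common hub).** The exceptional set cannot be removed even at a fixed voltage level. Let $n\ge3$ generator buses each be joined by one line to a common hub. Eliminating the hub shows that $H$ is a diagonal matrix plus $pp^\top$, with all $p_k\ne0$, and that the hub voltage is a nonzero multiple of $p^\top z^\star$. Cayley's formula gives $\Delta(z)=(p^\top z)^{n-2}\prod_kp_kz_k$. Thus $\Delta(z^\star)=0$ exactly when the hub voltage is zero. In that case $N=pp^\top$, and the proof above applies to $z_k'=\overline{p_kz_k^\star}/p_k$. Unless the numbers $p_kz_k^\star$ lie on one line through the origin, the operating point cannot be globally enforced.

**Remark 3 (Symmetry).** Consider two identical machines with identical buses, joined by a line and driven by the same rotation-invariant control law, for instance by equal constant inputs. The states in which machine 2 and its bus are a copy of machine 1 and its bus rotated by $\pi$ form an invariant set. On this set $v_2=-v_1$, so no operating point with $v_1^\star=v_2^\star\ne0$ is globally attractive. Some asymmetry, such as the slack machine, is therefore needed.

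A restriction on the loads is needed as well. Attach two identical load buses to one bus by identical lines, and let the loads draw constant power over a range that contains both a high-voltage and a low-voltage solution. Equal states of the two feeders remain equal under all inputs. Hence no controller can globally enforce an operating point that uses a different solution on each feeder.

## 4 Main Result and Discussion

**Theorem 6 (Global decentralized stabilization).** *Consider the power system (1)–(3) with impedance loads, under Assumptions 1 and 2. The following are equivalent:*

1. *The coupling graph is connected.*
2. *Some operating point can be globally enforced by a decentralized controller.*
3. *The operating points that can be globally enforced contain an open and dense set of full measure.*

*Every operating point with $\Delta(z^\star)\ne0$ is globally enforced by the controller (9), (16) with small $\mu$, and the convergence is exponential. An operating point is enforceable with adjustable voltage if and only if $\Delta(z^\star)\ne0$.*

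*Proof.* The claim about (9), (16) is Theorem 4. Together with Theorem 3, it shows that statement 1 implies statement 3, which in turn implies statement 2. Theorem 5 shows that statement 2 implies statement 1, and that $\Delta(z^\star)\ne0$ is necessary for adjustable voltage.

For sufficiency, note that scaling the operating point by $\ell$ leaves $h$ and $N$ unchanged. The same gains can thus be used, and only $|z_1^\star|$ changes in the controller. The constants in the proof of Theorem 4 are uniform for $\ell\in[\frac12,2]$, so one value of $\mu$ serves all these levels. $\square$

Groß et al. (2018) show that every power flow solution gives rise to a steady state of the first-principles model. Theorem 6 adds that, under its assumptions, local feedback can turn almost any of them into the only long-term behavior of the network. For two coupled machines, $\Delta=H_{12}z_1z_2$, and no operating point is excluded.

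Convergence from every initial state may appear to conflict with topology. A continuous system whose state space has a torus as a factor cannot have a globally asymptotically stable equilibrium (Bhat and Bernstein, 2000). The way out is the observation of Groß et al. (2018) that each rotor has two steady-state positions, with opposite field currents and identical terminal quantities. The controller places all the unavoidable unstable equilibria at these reversed positions, where the network cannot distinguish them from the desired one.

The result has limits. The gains are computed offline from network data, and the controller uses the full local machine state. The thresholds $\mu_0$ and $\gamma_0$ come from Lyapunov estimates and may be conservative, and a small $\mu$ means a stiff governor and slow convergence. As in the underlying model, torque and excitation are unconstrained inputs. Theorem 6 does not address stability under constant inputs.

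## 5 Conclusion

We have shown that a multi-machine power system with full generator models and dynamic lossy lines can be driven to almost any prescribed power flow, from every initial state, without communication or a common clock. The result holds for impedance loads under a frequency-domain condition that excludes self-excitation, and it persists under weak load nonlinearity and small load changes. Connectivity of the coupling graph is necessary and sufficient, and the excluded operating points lie in the zero set of a spanning-tree polynomial. Turbine dynamics, actuator limits, and strongly nonlinear monotone loads remain open.
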